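\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,url}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\al{\alpha}
\def\om{\omega}
\def\la{\lambda}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\fa{{\mathfrak A}}
\def\fb{{\mathfrak B}}
\def\si{{\mathfrak S}_\infty}
\def\Tr{\operatorname{Tr}}
\def\Ad{\operatorname{Ad}}
\def\Hom{\operatorname{Hom}}
\def\Irr{\operatorname{Irr}}
\def\Sp{\operatorname{Sp}}
\def\diag{\operatorname{diag}}

\title{Restrictions of product states to gauge-invariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact group $G\subset U(d)$ acts diagonally on the infinite tensor product of
$d\times d$ matrix algebras. We consider the restriction of a product state to the
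subalgebra of invariant elements, and determine when it is factorial, when it is pure, when
two such restrictions are quasi-equivalent, and what their Murray--von Neumann types
are. Baker and Powers studied this problem in the 1980s for $d=2$. We solve it for all $d$,
all $G$, and all product states. The answers are expressed through two closed subgroups of
$G$, each defined by the convergence of a numerical series. For $G=U(d)$ we obtain the
central decomposition of the corresponding representations of the infinite symmetric group,
and a quantum Hewitt--Savage law for non-identical factors.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of product states on an infinite tensor product $A$ of matrix algebras is
classical. Every such state is factorial, and both its quasi-equivalence class and its type
are decided by the convergence of series built from the local density matrices
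(see \cite{AW, Bures, PS}). The picture changes if a compact gauge group $G\subset U(d)$ acts
on all tensor factors at once and only the algebra $A^G$ of invariant observables is
retained. This algebra does not inherit the tensor product structure. The restriction of a
product state to it may fail to be factorial, disjoint states may have the same restriction,
and the type may change.

One therefore wants to decide, from the local densities, when the restriction is factorial
or pure, when two restrictions are quasi-equivalent, and which types occur. Baker and Powers
took up this problem in \cite{BP1, BP2, BP3} for $d=2$, with the circle and $SU(2)$ as gauge
groups. Here we solve it with no assumptions on $d$, on $G$, or on the product state.

A product state $\om$ singles out two closed subgroups $N\subset H$ of $G$. The
{\it stabilizer} $H$ consists of the elements that preserve the quasi-equivalence class of
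$\om$; it acts on the factor $M$ generated by $A$. The {\it inner stabilizer} $N$ is normal in
$H$, and its action is implemented by a unitary representation $U$ with values in $M$. We prove
that
\begin{itemize}
\item the von Neumann algebra generated by $A^G$ is the whole fixed point algebra $M^H$;
\item its relative commutant in $M$ is generated by $U(N)$.
\end{itemize}
Hence the center is atomic, and the restricted state is a countable mixture of factor states
indexed by $H$-orbits of irreducible representations of $N$. The weights of this mixture are
Fourier coefficients of one explicit infinite product. The factors are all of type I, all of
type II, or all of type III. We give a criterion for each case and show that at most one of the
factors is finite. We do not compute the finer invariants of the type III factors.

For $d>2$, the earlier results known to us concern special groups or special states. Byun
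\cite{Byun} gave conditions for factoriality when $G$ is a torus. Price \cite{Price1, Price2}
described the extremal traces of $A^G$ for connected $G$; they come from states with identical
factors. Araki, Haag, Kastler, and Takesaki \cite{AHKT} developed a general theory for
clustering states invariant under an asymptotically abelian group, such as translations. The
commutative prototype is the theorem of Aldous and Pitman \cite{AP}, which decides when
independent, not identically distributed variables with finitely many values obey the
zero--one law for exchangeable events. Finally, products of basis vectors lead to
representations of the infinite symmetric group induced from Young subgroups, whose
irreducibility was characterized by Binder \cite{Binder}.

From \cite{AHKT} we take the idea of applying the Stone--Weierstrass theorem to the functions
$g\mapsto\om(\al_g(a))$. For an invariant state, these functions are carried to infinity by
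translations. For a general product state this is not possible, and the symmetry may be broken
in different directions at very different rates. We construct observables at infinity that
detect some of the broken symmetry, with estimates uniform over the whole group. They allow us
to replace $G$ by a proper closed subgroup without changing the von Neumann algebra, and this
descent stops after finitely many steps. The relative commutant and the criterion for type III
then follow by applying the same result to a pure state in dimension $d^2$.

Section~\ref{sec:def} introduces the groups $H$ and $N$. The descent is carried out in
Sec.~\ref{sec:alg}. In Sec.~\ref{sec:center}, we find the center and derive the criteria for
factoriality and quasi-equivalence. Types and purity are treated in Sec.~\ref{sec:type}.
The last section makes the answers explicit for the infinite symmetric group and for the diagonal
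torus.

\section{Product states and their stabilizers}
\label{sec:def}

Let $M_d$ be the algebra of complex $d\times d$ matrices, with operator norm $\|\cdot\|$ and
Hilbert--Schmidt norm $\|\cdot\|_2$. Let $A=\bigotimes_{n\ge1}M_d$ be the infinite $C^*$-tensor
product. An element of $A$ is {\it local} if it lies in the product of finitely many factors;
the indices of these factors form its {\it support}. For $g\in U(d)$, put
$\al_g=\bigotimes_n\Ad g$. For a closed subgroup $K\subset U(d)$, the average
$E_K=\int_K\al_g\,dg$ over the normalized Haar measure maps $A$ onto the fixed point algebra
$A^K$. We fix a closed subgroup $G\subset U(d)$, not necessarily connected.

Consider a product state $\om=\bigotimes_n\om_n$, where $\om_n=\Tr(\rho_n\,\cdot\,)$, and put
$r_n=\rho_n^{1/2}$. Let $\pi$ be its GNS representation, $\Omega$ the cyclic vector, and
$M=\pi(A)''$. We use the same letter $\om$ for the normal extension to $M$. Objects attached to
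a second product state $\om'$ carry a prime. We write
$$
\om\sim\om'\quad\text{if}\quad\sum_n\|r_n-r_n'\|_2^2<\infty .
$$
For pure states given by unit vectors $\xi_n$ and $\xi_n'$, this means that
$\sum_n(1-|\langle\xi_n,\xi_n'\rangle|^2)<\infty$. We will use two classical facts.

\begin{itemize}
\item[(F1)] The algebra $M$ is a factor. The states $\om$ and $\om'$ are quasi-equivalent if
$\om\sim\om'$, and disjoint otherwise \cite{Bures, PS}.
\item[(F2)] The factor $M$ is of type I if and only if $\sum_n(1-\|\rho_n\|)<\infty$ \cite{AW}.
In this case $\om\sim\om'$, where $\om'$ is the pure product state given by eigenvectors of the
$\rho_n$ with the largest eigenvalues.
\end{itemize}
When $\om\sim\om'$, we identify the two von Neumann algebras by the isomorphism sending
$\pi(a)$ to $\pi'(a)$.

For $x\in M_d$, put
$$
v_n(x)=\|(x-\om_n(x))r_n\|_2=\min_{c\in\C}\|(x-c)r_n\|_2 .
$$
Thus $v_n(p)^2=\om_n(p)(1-\om_n(p))$ for a projection $p$, and $v_n(u)^2=1-|\om_n(u)|^2$ for a
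unitary $u$. The identity $xy-\om_n(x)\om_n(y)=x(y-\om_n(y))+\om_n(y)(x-\om_n(x))$ gives
\begin{equation}
\label{leib}
v_n(xy)\le\|x\|v_n(y)+\|y\|v_n(x).
\end{equation}

\begin{definition}
Let
$$
\fa=\Big\{x\in M_d:\sum_n\|[x,r_n]\|_2^2<\infty\Big\},\qquad
\fb=\Big\{x\in M_d:\sum_n\big(v_n(x)^2+v_n(x^*)^2\big)<\infty\Big\}.
$$
The groups $H=G\cap\fa$ and $N=G\cap\fb$ are called the {\em stabilizer} and the {\em inner
stabilizer} of $\om$.
\end{definition}

By the Leibniz rule and (\ref{leib}), $\fa$ and $\fb$ are unital $*$-subalgebras of $M_d$, so
$H$ and $N$ are closed subgroups. We have $\fb\subset\fa$, since
$\|[x,r_n]\|_2\le v_n(x)+v_n(x^*)$. Replacing $r_n$ by $r'_n$ changes $\|[x,r_n]\|_2$ and
$v_n(x)$ by at most $2\|x\|\|r_n-r_n'\|_2$. Hence both algebras depend only on the
$\sim$-class of $\om$. The state $\om\circ\al_g$ has densities $g^{-1}\rho_ng$, so
$H=\{g\in G:\om\circ\al_g\sim\om\}$.

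\begin{definition}
A product state is {\em adapted} if its densities are invertible and commute with its
stabilizer.
\end{definition}

\begin{lemma}
\label{l:adapted}
There is an adapted product state $\om'\sim\om$. The automorphisms $\al_h$, $h\in H$, extend to
$M$. For each closed subgroup $K\subset H$, the map $E_K$ extends to a normal conditional
expectation of $M$ onto $M^K$; in particular, $\pi(A^K)''=M^K$.
\end{lemma}

\begin{proof}
The quadratic form $\sum_n\|[x,r_n]\|_2^2$ is finite on the finite-dimensional space $\fa$, and
hence bounded on $H$. Therefore the positive invertible matrices
$b_n=\int_Hhr_nh^{-1}dh+2^{-n}$ satisfy $\sum_n\|b_n-r_n\|_2^2<\infty$. Take
$r_n'=b_n/\|b_n\|_2$; then $\|r_n'-r_n\|_2\le2\|b_n-r_n\|_2$. The state $\om'$ is
$H$-invariant, so in its GNS space the action of $H$ is implemented by a strongly continuous
unitary representation. The other assertions follow by averaging over this representation.
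\end{proof}

\begin{lemma}
\label{l:inner}
{\rm(a)} There are projections $e_0,e_1,\dots,e_q$ with sum $1$, commuting with $H$, and indices
$j(n)\in\{1,\dots,q\}$ such that
$$
\fb=e_0M_de_0\oplus\C e_1\oplus\dots\oplus\C e_q,\qquad
\sum_n\big(1-\om_n(e_{j(n)})\big)<\infty .
$$
(The projection $e_0$ may be zero.) The group $N$ is normal in $H$.

{\rm(b)} Define characters $\la_n$ of $N$ by $ke_{j(n)}=\la_n(k)e_{j(n)}$. The operators
$$
U_k^{(m)}=\pi\Big(\bigotimes_{n\le m}\la_n(k)^{-1}k\Big),\qquad k\in N,
$$
converge strongly, as $m\to\infty$, to a continuous unitary representation $U:N\to M$. We have
$\Ad U_k=\al_k$, and $\al_h(U_k)=U_{hkh^{-1}}$ for $h\in H$.
\end{lemma}

\begin{proof}
(a) Let $e_1,\dots,e_q$ be those minimal central projections $e$ of $\fb$ for which
$\om_n(e)>1/2$ for infinitely many $n$, and let $e_0=1-\sum_{j\ge1}e_j$. Any other minimal central
projection satisfies $\om_n(e)\le2v_n(e)^2$ for large $n$. Hence $\sum_n\om_n(e_0)<\infty$. It
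follows that $q\ge1$ and $e_0M_de_0\subset\fb$.

Fix $j\ge1$, and let $\eta$ be a limit of the states $\om_n$ along a subsequence on which
$\om_n(e_j)>1/2$. All elements of $\fb$ have zero variance in the state $\eta$, so $\eta$ is
multiplicative on $\fb$, and $\eta(e_j)=1$. Thus the matrix block $e_j\fb$ equals $\C e_j$.
For $h\in H$, we have $h\fb h^{-1}=\fb$, because $\om\circ\al_h\sim\om$. So $N$ is normal in
$H$, and $he_jh^{-1}$ is a minimal central projection of $\fb$. Since $\|[h,r_n]\|_2\to0$, we
have $\eta(he_jh^{-1})=1$, whence $he_jh^{-1}=e_j$.

Finally, let $j(n)\in\{1,\dots,q\}$ maximize $\om_n(e_j)$. For large $n$, the maximum is at
least $1/(2q)$, and then $1-\om_n(e_{j(n)})\le2q\sum_jv_n(e_j)^2$.

(b) Let $p_m\in M$ be the decreasing limit of the projections
$\pi(\bigotimes_{m<n\le l}e_{j(n)})$ as $l\to\infty$. For a local $y$ and large $m$,
$$
\|p_m\pi(y)\Omega\|^2=\om(y^*y)\prod_{n>m}\om_n(e_{j(n)}),
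$$
so $p_m$ increases to $1$. For $l\ge m$, the operator $U^{(l)}_k$ commutes with $p_m$, and
$U_k^{(l)}p_m=U_k^{(m)}p_m$. This proves convergence and continuity, and clearly
$\Ad U_k=\al_k$. By (a), $\la_n(hkh^{-1})=\la_n(k)$. Hence
$\al_h(U_k^{(m)})=U^{(m)}_{hkh^{-1}}$, and we pass to the limit.
\end{proof}

Since $1-\om_n(e)=\|(1-e)r_n\|_2^2$ for a projection $e$, the same indices $j(n)$ serve for
every product state $\om'\sim\om$. We fix them once for the whole class. Then $U$ also
depends only on the class.

\section{The algebra generated by the invariant observables}
\label{sec:alg}

\subsection{The gauge group can be replaced by the stabilizer}

\begin{theorem}
\label{th:main}
Let $G\subset U(d)$ be a closed subgroup, and let $\om,\om'$ be product states of $A$.

{\rm(a)} We have $\pi(A^G)''=M^H$.

{\rm(b)} The restrictions of $\pi$ and $\pi'$ to $A^G$ are quasi-equivalent if
$\om'\circ\al_g\sim\om$ for some $g\in G$. Otherwise they are disjoint.
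\end{theorem}

The proof occupies the rest of this section.

\subsection{Observables that detect a broken symmetry}

We begin with one tensor factor. For commuting $r$ and $s$, the matrix $X$ below equals
$(r-s)/(r+s)$, a test statistic familiar from the work of Baraud and Birg\'e \cite{BB}. In
general, we use symmetrized division, as in the symmetric logarithmic derivative
\cite{Helstrom}.

\begin{lemma}
\label{l:site}
Let $r,s\ge0$ be matrices, and let $\delta=\|r-s\|_2$. There is a self-adjoint matrix $X$ with
$$
\|X\|\le1,\qquad\Tr\big((r^2-s^2)X\big)=\delta^2,\qquad\|sX\|_2\le\tfrac32\delta .
$$
\end{lemma}

\begin{proof}
Put $t=r+s$ and $\Delta=r-s$. Both $r$ and $s$ vanish on $\ker t$, so we may assume that $t$ is
invertible. Let
$$
X=2\int_0^\infty e^{-ut}\Delta e^{-ut}\,du,
$$
so that $tX+Xt=2\Delta$. From $-t\le\Delta\le t$ we get $-1\le X\le1$. Since
$2(r^2-s^2)=t\Delta+\Delta t$,
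$$
\Tr\big((r^2-s^2)X\big)=\tfrac12\Tr\big(\Delta(Xt+tX)\big)=\delta^2 .
$$
In an eigenbasis of $t$, we have $(tX)_{ab}=2t_a\Delta_{ab}/(t_a+t_b)$, whence
$\|tX\|_2\le2\delta$. It remains to write $2sX=tX-\Delta X$.
\end{proof}

We say that a sequence $(a_i)$ in $A$ is {\it remote} if it is bounded and each $a_i$ is local,
with support in $[i,\infty)$. A subsequence of a remote sequence is remote.

\begin{lemma}
\label{l:test}
Let $K\subset U(d)$ be a closed subgroup not contained in $\fa$. There is a remote sequence
$(a_i)$ such that the functions $g\mapsto\om(\al_g(a_i))$ converge uniformly on $K$ to a
nonconstant function.
\end{lemma}

\begin{proof}
Put $r_n^g=g^{-1}r_ng$, and let $s_n$ be the positive square root of $\int_K(r_n^g)^2dg$.
It commutes with $K$, so $\delta_n=\|r_n^g-s_n\|_2$ does not depend on $g\in K$. Since
$\|[g,r_n]\|_2\le2\delta_n$ and $K\not\subset\fa$, we have $\sum_n\delta_n^2=\infty$.

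Let $X_n$ be given by Lemma~\ref{l:site} for $r_n$ and $s_n$, and put
$Y_n=X_n-\Tr(s_n^2X_n)$. For every $g\in K$,
$$
\|r_n^gX_n\|_2\le\|s_nX_n\|_2+\delta_n\le\tfrac52\delta_n .
$$
In the state with density $(r_n^g)^2$, the observable $Y_n$ therefore has variance at most
$\frac{25}4\delta_n^2$. Its mean is
$$
m_n(g)=\Tr\big((r_n^g-s_n)r_n^gX_n\big)+\Tr\big((r_n^g-s_n)X_ns_n\big).
$$
By Lemma~\ref{l:site}, the choice of $s_n$, and the Cauchy--Schwarz inequality,
$$
m_n(1)=\delta_n^2,\qquad\int_Km_n(g)\,dg=0,\qquad|m_n(g)|\le4\delta_n^2 .
$$

Choose a finite set $I_i\subset[i,\infty)$ with $D_i=\sum_{n\in I_i}\delta_n^2\ge i$. Put
$T_i=D_i^{-1}\sum_{n\in I_i}Y_n$, where $Y_n$ is placed in the $n$th tensor factor. In the
product state $\om\circ\al_g$, the observable $T_i$ has mean
$\psi_i(g)=D_i^{-1}\sum_{n\in I_i}m_n(g)\in[-4,4]$ and variance at most $25/(4D_i)$. Let
$a_i=c(T_i)$, where $c(u)=\max(-4,\min(u,4))$. Since $|c(u)-\psi_i(g)|\le|u-\psi_i(g)|$ for all real $u$,
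$$
|\om(\al_g(a_i))-\psi_i(g)|\le\tfrac52D_i^{-1/2}\qquad(g\in K).
$$
The functions $\psi_i$ form a bounded sequence in the finite-dimensional space spanned by the
functions $g_{ab}\overline{g_{a'b'}}$. A subsequence converges uniformly. Its limit has integral
$0$ and takes the value $1$ at the identity, so it is not constant.
\end{proof}

\subsection{Descent to a smaller group}

Denote by $\Hom_K(\pi,\pi')$ the space of bounded operators $S$ such that $S\pi(a)=\pi'(a)S$ for
all $a\in A^K$. Note that $\pi'\circ\al_u$ is the GNS representation of the product state
$\om'\circ\al_u$.

\begin{lemma}
\label{l:descent}
Let $K\subset U(d)$ be a closed subgroup not contained in $\fa$, and assume that
$\Hom_K(\pi,\pi')\ne0$. There are a proper closed subgroup $L\subset K$ and an element $u\in K$
such that
$$
\Hom_K(\pi,\pi')=\Hom_L(\pi,\pi'\circ\al_u).
$$
If $\om'=\om$, one can take $u=1$.
\end{lemma}

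\begin{proof}
Let $\mathcal F_0$ be the set of pairs $(f,f')\in C(K)\oplus C(K)$ for which there is a remote
sequence $(a_i)$ such that, uniformly on $K$,
$$
\om(\al_g(a_i))\to f(g),\qquad\om'(\al_g(a_i))\to f'(g).
$$
This is a unital $*$-algebra. Indeed, to multiply two pairs, we pass to a subsequence of the second
remote sequence so that corresponding terms have disjoint supports; product states are
multiplicative on such terms. Replacing $a_i$ by $\al_h(a_i)$ shows that $\mathcal F_0$ is
invariant under simultaneous right translations. Let $\mathcal F$ be its uniform closure.

Some pair in $\mathcal F_0$ has a nonconstant first component. To see this, take the sequence
from Lemma~\ref{l:test} and replace $a_i$ by $\int_K\chi(h)\al_h(a_i)\,dh$, where $\chi$ is a
continuous probability density. If $\chi$ is concentrated near the identity, the limit for
$\om$ is still nonconstant. The functions $g\mapsto\om'(\al_g(a_i))$ are now equicontinuous, so
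a subsequence of them converges uniformly.

For a local $x$ and $f\in C(K)$, put $x_f=\int_Kf(g)\al_g(x)\,dg$. Let $(a_i)$ define a pair
$(f,f')\in\mathcal F_0$. For local $y_1,y_2$ and large $i$,
$$
\om\big(y_1^*E_K(xa_i)y_2\big)=\int_K\om\big(y_1^*\al_g(x)y_2\big)\,\om(\al_g(a_i))\,dg .
$$
Hence the bounded sequence $\pi(E_K(xa_i))$ converges weakly to $\pi(x_f)$. In the same way,
$\pi'(E_K(xa_i))$ converges weakly to $\pi'(x_{f'})$. Thus every $S\in\Hom_K(\pi,\pi')$
satisfies
\begin{equation}
\label{inter}
S\pi(x_f)=\pi'(x_{f'})S,
\end{equation}
and by continuity this holds for all $(f,f')\in\mathcal F$.

Regard $\mathcal F$ as an algebra of functions on the disjoint union of two copies of $K$. Call
two points equivalent if $\mathcal F$ does not separate them. By the Stone--Weierstrass theorem,
$\mathcal F$ consists of all continuous functions that are constant on the equivalence classes.
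The relation is closed and invariant under right translations. Hence its classes in the first
copy are the cosets $Lg$ of a closed subgroup $L$. We have $L\ne K$, since some $f$ is
nonconstant.

If no class met both copies, then $(1,0)$ would lie in $\mathcal F$, and (\ref{inter}) with $x=1$
would give $S=0$ for all $S$. So, after a right translation, the identity of the first copy is
equivalent to some point $u$ of the second. If $\om'=\om$, this is true for $u=1$. It follows
that $\mathcal F$ consists of the pairs with $f\in C(L\backslash K)$ and $f'(ug)=f(g)$. For such
a pair, $x_{f'}=\al_u(x_f)$.

Now let $f\in C(L\backslash K)$ run through probability densities whose supports shrink to $L$.
Then $x_f=\int_Kf(g)E_L(\al_g(x))\,dg$ converges in norm to $E_L(x)$. The elements $E_L(x)$ are
dense in $A^L$, so (\ref{inter}) shows that $S\in\Hom_L(\pi,\pi'\circ\al_u)$. The reverse
inclusion holds because $A^K\subset A^L$ and $\al_u$ is the identity on $A^K$.
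\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A compact Lie group has no infinite strictly decreasing chain of closed subgroups: at each
step, either the dimension drops, or it stays the same and the number of components drops.

(a) Apply Lemma~\ref{l:descent} repeatedly with $\om'=\om$, starting from $G$. We arrive at a
closed subgroup $K\subset G$ with $K\subset\fa$ and $\pi(A^K)'=\pi(A^G)'$. Since
$K\subset H\subset G$, we get $\pi(A^G)''=\pi(A^H)''$. By Lemma~\ref{l:adapted}, this is $M^H$.

(b) The first assertion follows from (F1), since $\pi'\circ\al_g$ and $\pi'$ agree on $A^G$.
Suppose that the restrictions are not disjoint. Among the closed subgroups $K\subset G$ such
that $\Hom_K(\pi,\pi'\circ\al_g)\ne0$ for some $g\in G$, choose a minimal one. Replacing $\om'$
by $\om'\circ\al_g$, we may assume that $g=1$. By Lemma~\ref{l:descent}, $K$ lies in the
stabilizer of $\om$.

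It also lies in the stabilizer of $\om'$. Otherwise, the same lemma with the two states
interchanged gives, after taking adjoints, $\Hom_L(\pi\circ\al_u,\pi')\ne0$ for some
$L\subsetneq K$ and $u\in K$. This space equals $\Hom_{uLu^{-1}}(\pi,\pi'\circ\al_{u^{-1}})$,
which contradicts minimality.

If $\om\not\sim\om'$, then $(\pi\oplus\pi')(A)''=\pi(A)''\oplus\pi'(A)''$ by (F1). By
Lemma~\ref{l:adapted}, $E_K$ extends to a normal map of this direct sum that fixes $1\oplus0$.
Hence $1\oplus0\in(\pi\oplus\pi')(A^K)''$, which forces $\Hom_K(\pi,\pi')=0$. This
contradiction shows that $\om\sim\om'$.
\end{proof}

\section{The central decomposition}
\label{sec:center}

From now on, we write $P=\pi(A^G)''=M^H$.

\subsection{The relative commutant comes from the inner stabilizer}

For an irreducible representation $\tau\in\Irr N$, let $z_\tau\in M$ be the $\tau$-isotypic
projection of $U$. The group $H$ acts on $\Irr N$ by conjugation. For an orbit $O$, put
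$z_O=\sum_{\tau\in O}z_\tau$.

\begin{theorem}
\label{th:center}
{\rm(a)} We have $P'\cap M=U(N)''$.

{\rm(b)} The center of $P$ is atomic. Its minimal projections are the nonzero $z_O$.
\end{theorem}

\begin{proof}
(a) First let $\om$ be pure, given by unit vectors $\xi_n$. For a unitary $g$,
$$
\|[g,r_n]\|_2^2=2(1-|\langle g\xi_n,\xi_n\rangle|^2)=2v_n(g)^2,
$$
so $H=N$. Since $M$ is the algebra of all bounded operators, Theorem~\ref{th:main}(a) gives
\begin{equation}
\label{pure}
P=U(N)',\qquad P'=U(N)''.
\end{equation}

In the general case, $U(N)\subset P'\cap M$, because $\al_k$ is the identity on $P$ for $k\in N$.
For the converse, we may assume that $\om$ is adapted. Its GNS space is then the incomplete
tensor product $\mathcal H$ of the Hilbert spaces $(M_d,\|\cdot\|_2)$ along
$\Omega=\bigotimes_nr_n$. The algebra $A$ acts by left multiplications, and $\Omega$ is separating
for $M$.

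Left and right multiplications together give an irreducible representation $\Pi$ of
$A^{(2)}=\bigotimes_nM_{d^2}$ on $\mathcal H$, and $\Omega$ defines a pure product state of
$A^{(2)}$. Let $G^{(2)}\subset U(d^2)$ be the group of maps $\xi\mapsto h_1\xi h_2^{-1}$ with
$h_1,h_2\in H$. Its fixed point algebra in $A^{(2)}$ is generated by the left and right
multiplications by $A^H$. Since
$$
\langle h_1r_nh_2^{-1},r_n\rangle=\Tr(\rho_nh_1h_2^{-1}),
$$
the stabilizer of our pure state in $G^{(2)}$ consists of the maps with $h_1=kh$, $h_2=h$, where
$k\in N$ and $h\in H$. The corresponding automorphism of $A^{(2)}$ is implemented by $U_kV_h$,
where $V_h$ acts by $\xi\mapsto h\xi h^{-1}$ in every tensor factor and fixes $\Omega$. As $\Pi$ is
irreducible, an implementing unitary is unique up to a scalar. By (\ref{pure}), the commutant of
$\Pi\big((A^{(2)})^{G^{(2)}}\big)$ is therefore the weakly closed linear span of the operators
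$U_kV_h$.

Let $x\in P'\cap M$. It commutes with $\pi(A^H)$ and with all right multiplications, so it lies in
this span. Hence $x\Omega$ belongs to the closure of $U(N)''\Omega$. The modular group of $\om$
is $\sigma_t=\bigotimes_n\Ad\rho_n^{it}$. It fixes each $U_k$, because $k$ commutes with all
$\rho_n$. By Takesaki's theorem \cite{Tak}, there is a conditional expectation $F$ of $M$ onto
$U(N)''$ such that $F(x)\Omega$ is the orthogonal projection of $x\Omega$ to the closure of
$U(N)''\Omega$. Thus $F(x)\Omega=x\Omega$, and so $x=F(x)\in U(N)''$.

(b) By (a), the center of $P=M^H$ consists of the $H$-fixed elements of $U(N)''$. The latter
algebra is a direct sum of matrix algebras with units $z_\tau$. Its $N$-fixed elements are
its central elements, and $H$ permutes the $z_\tau$ according to its action on $\Irr N$ by
Lemma~\ref{l:inner}(b).
\end{proof}

\subsection{Criteria for factoriality and quasi-equivalence}

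So far we have dealt with the whole representation $\pi|_{A^G}$. The GNS representation of
the state $\om|_{A^G}$ is its cyclic part generated by $\Omega$. Consider the continuous positive
definite function
$$
\varphi(k)=\om(U_k)=\prod_{n\ge1}\la_n(k)^{-1}\Tr(\rho_nk),\qquad k\in N .
$$
If $\chi_\tau$ is the character of $\tau$, then
\begin{equation}
\label{weights}
\om(z_O)=\sum_{\tau\in O}\dim\tau\int_N\overline{\chi_\tau(k)}\,\varphi(k)\,dk .
\end{equation}

\begin{definition}
The {\em spectrum} $\Sp\om$ is the set of $H$-orbits $O\subset\Irr N$ for which the number
{\rm(\ref{weights})} is nonzero.
\end{definition}

\begin{theorem}
\label{th:criteria}
{\rm(a)} The state $\om|_{A^G}$ is a mixture of pairwise disjoint factor states indexed by
$\Sp\om$, with weights {\rm(\ref{weights})}. In particular, it is factorial if and only if
$\varphi$ is a linear combination of matrix elements of representations from a single $H$-orbit
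in $\Irr N$.

{\rm(b)} If there is no $g\in G$ with $\om'\circ\al_g\sim\om$, then $\om|_{A^G}$ and
$\om'|_{A^G}$ are disjoint. Otherwise, replace $\om'$ by $\om'\circ\al_g\sim\om$, which does not
change its restriction. Then the restrictions are quasi-equivalent if and only if
$\Sp\om=\Sp\om'$, and disjoint if and only if $\Sp\om\cap\Sp\om'=\emptyset$.
\end{theorem}

\begin{proof}
The GNS representation of the restriction to $A^G$ of a normal state of $P$ is quasi-equivalent
to $a\mapsto\pi(a)z$, where $z$ is the central support of the state. By
Theorem~\ref{th:center}(b), the central support of $\om|_P$ is $\sum_{O\in\Sp\om}z_O$. This
proves (a) and the last sentence of (b). The first sentence of (b) follows from
Theorem~\ref{th:main}(b).
\end{proof}

\noindent{\bf Remark.} The orbits can be nontrivial. Let $d=4$, and let $G$ consist of the matrices
$\diag(1,\det g)\oplus g$ with $g\in O(2)$. Take $\rho_1=\frac12\diag(0,0,1,1)$ and
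$\rho_n=\frac12\diag(1,1,0,0)$ for $n\ge2$. Then $H=G$ and $N=SO(2)$, and $\varphi$ is the cosine
of the angle of rotation. The restricted state is factorial, although $\varphi$ involves two
characters of $N$.

\section{The types of the factors}
\label{sec:type}

\subsection{The Murray--von Neumann classification}

\begin{theorem}
\label{th:type}
Let $z$ be a minimal central projection of $P$.

{\rm(a)} The factor $Pz$ is of type I if and only if $\sum_n(1-\|\rho_n\|)<\infty$.

{\rm(b)} Assume, as we may by Lemma~{\rm\ref{l:adapted}}, that $\om$ is adapted. The factor $Pz$ is
semifinite if and only if there is a one-parameter subgroup $e^{itZ}$ of the center of $H$ such
that
\begin{equation}
\label{semi}
\sum_n\big(1-|\Tr(\rho_n^{1+it}e^{-itZ})|\big)<\infty\qquad\text{for all }t\in\R .
\end{equation}
Otherwise it is of type III.

{\rm(c)} The factor $Pz$ is finite if and only if there is a product state $\om'\sim\om$ with
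identical factors such that $\om'|_{A^G}$ is a trace and $\om'(z)>0$. This happens for at most
one $z$.
\end{theorem}

\begin{proof}
(a) If the series converges, we may take $\om$ pure by (F2). Then $P$ is of type I by
(\ref{pure}). Conversely, let $p$ be a minimal projection of $Pz$. Choose partial isometries
$w_j\in P$ with $w_1=p$, $w_j^*w_j=p$, and $\sum_jw_jw_j^*=z$. For $x\in pMp$, the operator
$y=\sum_jw_jxw_j^*$ lies in $P'\cap M$, and $yp=x$. By Theorem~\ref{th:center}(a),
$pMp=U(N)''p$ is a direct sum of matrix algebras. So $M$ is of type I, and (F2) applies.

(b) The modular group $\sigma_t$ of $\om$ commutes with the action of $H$. Hence it preserves $P$
and restricts to the modular group of $\om|_P$. We use Connes' criterion \cite{Connes}: a factor
with separable predual is semifinite if and only if all modular automorphisms of a faithful
normal state are inner.

Assume (\ref{semi}), and fix $t$. Let $u_n$ be the unitary $\rho_n^{it}e^{-itZ}$ multiplied by a
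phase so that $\om_n(u_n)\ge0$. Then $\sum_n(1-\om_n(u_n))<\infty$. Hence the operators
$\pi(\bigotimes_{n\le m}u_n)$ and their adjoints converge strongly, and their limit is a unitary
$w\in M$. Each $u_n$ commutes with $H$, so $w\in P$. We have
$\sigma_t=\Ad w\circ\al_{e^{itZ}}$, and the second automorphism is the identity on $P$. Thus
$\sigma_t$ is inner on $Pz$ for every $t$, and $Pz$ is semifinite.

Conversely, assume that $Pz$ is semifinite. Consider the set
$$
\Lambda=\Big\{(t,h)\in\R\times H:\ \sum_nv_n(\rho_n^{it}h^{-1})^2<\infty\Big\}.
$$
Since $H$ commutes with all $\rho_n$, inequality (\ref{leib}) shows that $\Lambda$ is a subgroup.
It is $\sigma$-compact, it is invariant under conjugation by $H$, and its fiber over $t=0$ is $N$.

We claim that all its fibers are nonempty. Fix $t$, and choose a unitary $w$ of $Pz$ that
implements $\sigma_t$ on $Pz$. Let $\Pi$ be the representation of $A^{(2)}$ from the proof of
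Theorem~\ref{th:center}. Let $\Pi_t$ be obtained from it by applying $\sigma_t$ to the left
multiplications and leaving the right ones unchanged. It is the GNS representation of the pure
product state with vectors $\rho_n^{-it}r_n$. The nonzero operator $w$ intertwines $\Pi$ and
$\Pi_t$ on the fixed point algebra of $G^{(2)}$. By Theorem~\ref{th:main}(b), there are
$h_1,h_2\in H$ such that
$$
\sum_n\big(1-|\langle h_1r_nh_2^{-1},\rho_n^{-it}r_n\rangle|^2\big)
=\sum_n\big(1-|\Tr(\rho_n^{1+it}h_1h_2^{-1})|^2\big)<\infty .
$$
Thus $(t,h_2h_1^{-1})\in\Lambda$, as claimed.

It follows that the image of $\Lambda$ in $\R\times H/N$ is the graph of a homomorphism $\gamma$
from $\R$ to the center of $H/N$. The graph is $\sigma$-compact, so $\gamma$ is Borel and hence
continuous. Its generator is an $\Ad H$-invariant element of the Lie algebra of $H/N$. Lift it to
the Lie algebra of $H$ and average over $H$. We obtain an invariant lift $iZ$. Then $e^{itZ}$ is
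central in $H$, and $(t,e^{itZ})\in\Lambda$ for all $t$, which is (\ref{semi}).

(c) If such an $\om'$ exists, its normal extension is a finite trace on $P$ that does not vanish
on $z$. So $Pz$ is finite.

Conversely, let $\theta$ be the normal tracial state of $P$ supported on $z$. Let $\om'$ be the
restriction to $A$ of the normal state $\theta\circ E_H$ of $M$. It is a factor state
quasi-equivalent to $\om$. The finite permutations of the tensor factors are implemented by
unitaries of $A^G$, so they preserve $\om'$. By St\o rmer's theorem \cite{Stormer}, a
permutation-invariant factor state is a product state with identical factors. By (F1),
$\om'\sim\om$. The density of $\om'$ must be $\lim_n\rho_n$, so $\om'$ does not depend on $z$.
Since $\om'(z)=1$, there is at most one such $z$.
\end{proof}

\subsection{A criterion for purity}

\begin{proposition}
\label{prop:pure}
The state $\om|_{A^G}$ is pure if and only if $\Sp\om$ consists of one orbit $O$ and, for
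$\tau\in O$,
$$
\int_N\prod_{n\ge1}\Tr(\rho_nk\rho_nk^{-1})\,dk=\frac1{\dim\tau}.
$$
\end{proposition}

\begin{proof}
If $\sum_n(1-\|\rho_n\|)=\infty$, the restriction is not pure by Theorem~\ref{th:type}(a). The
integrand then vanishes, since its $n$th factor is at most $\|\rho_n\|$.

Suppose that the series converges, and let $\xi_n$ be a unit eigenvector of $\rho_n$ with
eigenvalue $\|\rho_n\|$. By (F2), $H=N$ and $M=B(\mathcal K)$, where $\mathcal K$ is the
incomplete tensor product along the $\xi_n$. The density operator $D$ of $\om$ is the trace norm
limit of the operators $\rho_1\otimes\dots\otimes\rho_m\otimes Q_m$, where $Q_m$ is the projection
to $\bigotimes_{n>m}\xi_n$. For $k\in N$, we have $\prod_{n>m}|\langle k\xi_n,\xi_n\rangle|^2\to1$.
Hence the integrand equals $\Tr(DU_kDU_k^*)$.

A pure state is factorial, so we may assume that $\Sp\om$ consists of a single $\tau$. Write
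$z_\tau\mathcal K=W\otimes\mathcal K_\tau$, where $N$ acts on $W$ by $\tau$. By (\ref{pure}),
$Pz_\tau=1\otimes B(\mathcal K_\tau)$, and $\om|_P$ is given by the partial trace $D_0=\Tr_WD$.
By Schur's lemma, $\int_NU_kDU_k^*\,dk=(\dim\tau)^{-1}\,1\otimes D_0$. So the integral equals
$\Tr(D_0^2)/\dim\tau$, and purity means that $\Tr(D_0^2)=1$.
\end{proof}

\subsection{Example: uniformly invertible densities}

\begin{proposition}
\label{prop:unif}
Let $d\ge2$ and $\rho_n\ge c>0$ for all $n$. Then $P$ is a factor. It is of type II$_1$ if
$\sum_n\|\rho_n-\rho\|_2^2<\infty$ for a density $\rho$ whose infinite tensor power restricts to a
trace on $A^G$. Otherwise it is of type III.
\end{proposition}

\begin{proof}
The number $v_n(x)$ is at least $\sqrt c$ times the Hilbert--Schmidt distance from $x$ to the
scalars. So $\fb=\C$, and $P$ is a factor. It is not of type I by Theorem~\ref{th:type}(a). As
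$\rho_n\ge c$, the series $\sum_n\|\rho_n-\rho\|_2^2$ and $\sum_n\|r_n-\rho^{1/2}\|_2^2$ converge
together, and the first assertion on the type follows from Theorem~\ref{th:type}(c).

Suppose that $P$ is semifinite. Pass to an adapted state; its densities are still bounded below.
Take $Z$ as in (\ref{semi}). In a common eigenbasis, let $\rho_n$ and $\log\rho_n-Z$ have
eigenvalues $\mu_{na}$ and $\beta_{na}$. Then
$$
1-|\Tr(\rho_n^{1+it}e^{-itZ})|^2=\sum_{a,b}\mu_{na}\mu_{nb}\big(1-\cos t(\beta_{na}-\beta_{nb})\big).
$$
The $\beta_{na}$ are bounded, so a small $t>0$ gives
$\sum_{n,a,b}(\beta_{na}-\beta_{nb})^2<\infty$. Hence $\sum_n\|\rho_n-\rho\|_2^2<\infty$ for
$\rho=e^Z/\Tr e^Z$. Since $e^{itZ}\in G$, the matrix $\rho^{\otimes m}$ commutes with the
$G$-invariant elements of $M_d^{\otimes m}$. Thus $\rho$ defines a trace on $A^G$.
\end{proof}

\section{Examples: the infinite symmetric group and the torus}

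\subsection{Representations of the infinite symmetric group}

Let $G=U(d)$. By Schur--Weyl duality, $A^G$ is generated by the unitaries that permute finitely
many tensor factors. So $\om$ defines a positive definite function on the group $\si$ of finite
permutations. We denote the corresponding cyclic representation by $T_\om$. In the notation of
Lemma~\ref{l:inner},
$$
N=U(e_0\C^d)\times\T^q .
$$
Since $H$ commutes with all $e_j$, it acts on $N$ by inner automorphisms, and its orbits in
$\Irr N$ are single points. We call an element of $M$ {\it exchangeable} if it commutes with
$\si$.

\begin{theorem}
\label{th:sym}
{\rm(a) (Zero--one law)} The state $\om$ takes only the values $0$ and $1$ on exchangeable
projections if and only if, for every projection $p\in M_d$,
\begin{equation}
\label{zeroone}
\sum_n\om_n(p)\big(1-\om_n(p)\big)\in\{0,\infty\}.
\end{equation}

{\rm(b)} The representation $T_\om$ is a factor representation if and only if the following two
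conditions hold:
\begin{itemize}
\item[\rm(i)] each $\rho_n$ is supported under one of the projections $e_0,e_1,\dots,e_q$;
\item[\rm(ii)] the set $I$ of those $n$ for which $\rho_n$ is supported under $e_0$ has at most one
element, or all $\rho_n$ with $n\in I$ equal the same rank one projection.
\end{itemize}

{\rm(c)} If $\om$ is pure, then $T_\om$ is irreducible if and only if {\rm(i)} and {\rm(ii)} hold.
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{th:center}(a), the exchangeable elements form the algebra $U(N)''$. The
zero--one law says that $\om$ is multiplicative on it, that is, $|\varphi|=1$. This holds if and
only if $v_n(k)=0$ for all $n$ and all unitaries $k\in\fb$. Since $\fb$ is spanned by its
unitaries and also by its projections, this is equivalent to the vanishing of the sum in
(\ref{zeroone}) for all projections $p\in\fb$. For $p\notin\fb$, the sum is infinite by
definition.

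(b) By Theorem~\ref{th:criteria}(a), we must decide when $\Omega$ lies in one isotypic component
of $U$. In that case $|\varphi|=1$ on the center of $N$, which gives (i). Now assume (i). The set
$I$ is finite, since $\sum_n\om_n(e_0)<\infty$. Up to a character of $\T^q$, the function $\varphi$
equals $\prod_{n\in I}\Tr(\rho_nk_0)$, where $k_0\in U(e_0\C^d)$. So the question is whether
$\bigotimes_{n\in I}\rho_n$ is supported in one isotypic component of $(e_0\C^d)^{\otimes I}$.

The symmetric tensors form such a component, and it is irreducible. It has positive weight,
because a symmetric product of nonzero vectors is nonzero. It has full weight if and only if
every transposition has expectation $1$, that is, $\Tr(\rho_n\rho_m)=1$ for all distinct
$n,m\in I$. This is (ii).

(c) The conditions are necessary by (b). If they hold, the proof of (b) shows that $\varphi$ is a
diagonal matrix element of an irreducible representation $\tau$ at a unit vector. For a pure
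$\om$, the integrand in Proposition~\ref{prop:pure} is $|\varphi|^2$, and its integral is
$1/\dim\tau$ by the orthogonality relations.
\end{proof}

\noindent{\bf Example 1. Young subgroups.} Let each $\rho_n$ be the projection to a basis vector
of $\C^d$. Then $T_\om$ is induced from the trivial representation of a Young subgroup with at
most $d$ blocks. The projections $e_1,\dots,e_q$ correspond to the infinite blocks, and (ii) says
that there is at most one finite block. For finitely many blocks, we recover the irreducibility
criterion of \cite{Binder}.

\medskip\noindent{\bf Example 2. Two rates of convergence.} Let $d=3$, and let $\om$ be pure, with
$\xi_n$ proportional to $(1,n^{-a},n^{-b})$, where $0<a<b$. The limit vector $(1,0,0)$ is an
eigenvector of $\fb$, so every $x\in\fb$ has the form $c\oplus y$ with $y\in M_2$. For such an
$x$, the number $v_n(x)$ is comparable to the length of the vector $(y-c)(n^{-a},n^{-b})$. Hence
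$$
\fb=\begin{cases}
\C&\text{if }b\le1/2,\\
\{\diag(c,c,c')\}&\text{if }a\le1/2<b,\\
\C\oplus M_2&\text{if }a>1/2.
\end{cases}
$$
Thus $T_\om$ is irreducible exactly when $b\le1/2$. In that case, by (\ref{pure}), $\si$ acts
irreducibly on the whole incomplete tensor product.

\medskip\noindent{\bf Example 3. Types II and III.} Let $\rho_n=\frac12\diag(1,1,0)$ for all $n$,
except for $m$ indices at which $\rho_n=\diag(0,0,1)$. By Theorem~\ref{th:sym}(b), $T_\om$ is a
factor representation, and different values of $m$ give different spectra. By
Theorem~\ref{th:type}, it is of type II$_1$ for $m=0$ and of type II$_\infty$ for $m\ge1$. If
instead the $\rho_n$ alternate between two different invertible densities, then $T_\om$ is a
factor representation of type III by Proposition~\ref{prop:unif}.

\subsection{The diagonal torus}

\begin{proposition}
Let $G=\T^d$ be the group of diagonal unitaries. The restriction of a product state to $A^G$ is
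factorial if and only if {\rm(\ref{zeroone})} holds for all diagonal projections $p$.
\end{proposition}

\begin{proof}
The group $G$ is abelian, so by Theorem~\ref{th:criteria}(a) factoriality means that $\varphi$ is a
character of $N$, that is, $|\varphi|=1$. Here $N$ is the unitary group of the algebra of diagonal
elements of $\fb$. We conclude as in the proof of Theorem~\ref{th:sym}(a).
\end{proof}

For diagonal $\rho_n$, this is the condition found by Aldous and Pitman \cite{AP} for the classical
zero--one law. The proposition shows that the off-diagonal entries of the densities do not affect
factoriality. They do enter the stabilizer $H$, and through it the algebra $P$.

\end{document}
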